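\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\ga}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\co}{\mathcal O}
\newcommand{\ti}{\widetilde}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\n}{\operatorname{N}}
\DeclareMathOperator*{\res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Secondary term for paired quadratic fields]
{The secondary term in the mean value of the product of class numbers of paired quadratic fields}
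\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kable and Yukie found the leading term, of order $X^2$, in the sum of $h_FR_Fh_{F^*}R_{F^*}$ over paired quadratic fields. We find an explicit secondary term of order $X^{3/2}$, with an unconditionally smaller remainder, and prove that the remainder is not $O(X^{5/4-\vep})$. For smoothed sums with local conditions over any number field $k$, we show that the best exponent for the remainder is exactly $1+\Theta_k/2$, where $\Theta_k$ is the supremum of the real parts of the zeros of $\zeta_k$. We also obtain the secondary term for every moment of $h_{KF}R_{KF}$, where $K$ is any fixed abelian extension.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We begin with our results over $\Q$. The discriminant, class number, regulator and number of roots of unity of a number field $k$ are written $\Delta_k$, $h_k$, $R_k$ and $e_k$. We write $\Theta_k$ for the supremum of the real parts of the zeros of $\zeta_k$, and $\Theta=\Theta_\Q$. Fix a square free integer $d_0\ne1$ and put $\ti k=\Q(\sqrt{d_0})$. A quadratic field $F\neq\ti k$ is \emph{paired} with the third quadratic subfield $F^*$ of $F(\sqrt{d_0})$. Kable and Yukie \cite{KY1,KY2} proved that the sum of $h_FR_Fh_{F^*}R_{F^*}$ over $0<\pm\Delta_F<X$ is asymptotic to a constant times $X^2$, and they raised the problem of estimating the error.

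Let $\ti\Delta=|\Delta_{\ti k}|=\prod_pp^{\ti\delta_p}$. We put
\[
E_p=\begin{cases}
1-3p^{-3}+2p^{-4}+p^{-5}-p^{-6}&\text{if $p$ splits in $\ti k$,}\\
(1+p^{-2})(1-p^{-2}-p^{-3}+p^{-4})&\text{if $p$ is inert in $\ti k$,}\\
(1-p^{-1})(1+p^{-2}-p^{-3}+p^{-2\ti\delta_p-1})&\text{if $p$ ramifies in $\ti k$,}
\end{cases}
\]
and $M=\ti\Delta^{1/2}\zeta_{\ti k}(2)\prod_pE_p$. With $c_\pm$ and $N_\pm$ as in Table \ref{constants}, we define $\cR_\pm(X)$ by
\begin{equation}\label{Rdef}
\sum_{0<\pm\Delta_F<X}h_FR_Fh_{F^*}R_{F^*}=c_\pm^{-1}MX^2-N_\pm X^{3/2}+\cR_\pm(X).
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$c_+$&$c_-$&$N_+$&$N_-$\\
\hline\hline
$d_0>0$&$16$&$4\pi^2$&$\frac13h_{\ti k}R_{\ti k}(1+\ti\Delta^{-3/2})$&$0$\\
\hline
$d_0<0$&$8\pi$&$8\pi$&$\frac23h_{\ti k}e_{\ti k}^{-1}$&$\frac23h_{\ti k}e_{\ti k}^{-1}\ti\Delta^{-3/2}$\\
\hline
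\end{tabular}
\vspace*{5pt}
\caption{The constants in \eqref{Rdef}}\label{constants}
\end{table}

Throughout, GRH stands for the Riemann hypothesis for the finite order Hecke $L$-functions of the ground field. It is assumed only where we say so.

\begin{thm}\label{main1}
The following hold for both signs and every $\vep>0$.
\begin{itemize}
\item[(1)] $\cR_\pm(X)\ll X^{3/2}\exp(-c(\log X)^{3/5}(\log\log X)^{-1/5})$ for some $c>0$.
\item[(2)] $\cR_\pm(X)\ll X^{1+\frac{2-\Theta}{6-4\Theta}+\vep}$. Under GRH, $\cR_\pm(X)\ll X^{4/3+\vep}$.
\item[(3)] $\cR_\pm(X)$ is not $O(X^{5/4-\vep})$.
\end{itemize}
\end{thm}

\begin{thm}\label{main2}
For both signs,
\[
\sum_{0<\pm\Delta_F<X}h_{F(\sqrt{d_0})}R_{F(\sqrt{d_0})}
=h_{\ti k}R_{\ti k}\bigl(c_\pm^{-1}MX^2-N_\pm X^{3/2}+\cR_\pm(X)\bigr)+O(1).
\]
\end{thm}

The factors $E_p$ differ in two places from those printed in the arXiv versions of \cite{KY1,KY2}. We compute them independently in section \ref{densities} and discuss the differences there.

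The bound $\Theta\le7/8$ has been announced in \cite{OA}; it turns (2) into $\cR_\pm(X)\ll X^{29/20+\vep}$. An announcement by Alp\"oge of GRH for Dirichlet $L$-functions is reported in \cite[section 6.2]{Guo}. We have not checked these claims, and our proofs do not use them.

We now turn to the general case. Let $k$ be any number field, $K/k$ an abelian extension, $m\ge1$ an integer and $r=m[K:k]$. A \emph{family} $\cF$ is the set of quadratic extensions $F/k$ for which $F\otimes k_v$ is prescribed at finitely many places $v$. Let $D_F$ be the norm of the relative discriminant of $F/k$. The case studied in \cite{KY1,KY2} is $[K:k]=2$, $m=1$.

\begin{thm}\label{main3}
There is a number $\theta_r<1/2$, equal to $1/6$ if $r\le4$ or if GRH holds, and for each family $\cF$ there is a function
\[
\cM(x)=Cx^{r/2+1}+x^{(r+1)/2}P(\log x),
\]
with $C>0$ and $P$ a polynomial of degree less than $m$, such that the following hold.
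\begin{itemize}
\item[(1)] For every $\Phi\in C_c^\infty(0,\infty)$,
\[
\sum_{F\in\cF}(h_{KF}R_{KF})^m\Phi(D_F/X)-\int_0^\infty\Phi(x/X)\cM'(x)\,dx\ll X^{r/2+\beta+\vep},
\]
where $\beta=\max\{\theta_r,\Theta_k/2\}$. The left side is also $O(X^{(r+1)/2}e^{-c\sqrt{\log X}})$.
\item[(2)] The coefficient of degree $m-1$ in $P$ is negative if the local conditions of $\cF$ are satisfied by $k\times k$ or by a quadratic extension of $k$ inside $K$. Otherwise it is zero.
\item[(3)] If $r\le3$ then $\beta=\Theta_k/2$ is best possible: for each smaller $\beta$, the estimate in {\upshape(1)} fails for some $\cF$, $\Phi$ and $\vep$.
\end{itemize}
\end{thm}

So for paired extensions of $k$, the smoothed remainder is $O(X^{5/4+\vep})$ in all families if and only if $\zeta_k$ satisfies the Riemann hypothesis. Over $\Q$ the smoothing can be removed for every $K$ and $m$.

\begin{thm}\label{main4}
If $k=\Q$ then
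\begin{multline*}
\sum_{F\in\cF,\ D_F\le X}(h_{KF}R_{KF})^m\\
=\cM(X)+O\bigl(X^{(r+1)/2}\exp(-c(\log X)^{3/5}(\log\log X)^{-1/5})\bigr).
\end{multline*}
The remainder is $O(X^{(r+1)/2-\delta})$ for some $\delta>0$ if $\Theta<1$, and it is $O(X^{r/2+1/3+\vep})$ under GRH.
\end{thm}

We expect that $\cR_\pm(X)\ll X^{5/4+\vep}$, but we have not proved this, even under GRH. The analogous problem for square free integers is also open, and our $1/3$ is the exponent that Montgomery and Vaughan \cite{MV} obtained for it under the Riemann hypothesis.

The case $r=1$ goes back to Goldfeld and Hoffstein \cite{GH} and, for general $k$, to Datskovsky \cite{Da}. Taniguchi \cite{Ta} found the leading term for $K=k$, $m=2$ when at least two of the prescribed algebras are fields. Error terms for moments over $\Q$ are given by Jutila \cite{J1} and in \cite[Corollary 6.13]{BDLPR}. The closest work to ours is that of \v Cech \cite[Theorem 1.3]{Ce}. For $r\le4$, or under the Lindel\"of hypothesis, he continues the relevant Dirichlet series over $\Q$ to a region inside $\re w>1/2$. This gives a smoothed remainder $O(X^{(r+1)/2+\vep})$, which just fails to detect the secondary term. As far as we know, no earlier estimate for these sums over fields goes below the exponent $(r+1)/2$. Secondary terms for class numbers of quadratic \emph{orders} are due to Shintani \cite{Sh}. For the first moment at the central point, a remainder of fourth-root size under GRH is reported in \cite{Ce}.

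We do not use the filtering process of \cite{KY1}. We study a double Dirichlet series $Z(s,w)$ built from quadratic twists of a product of $r$ Hecke $L$-functions. As in \cite{DGH,Ce}, we continue it by a functional equation in $w$ and Bochner's theorem. The functional equation comes from Poisson summation over $k^\times/k^{\times2}$, as used in \cite{FLN}, which takes the place of the summation formula of \cite{So}. After multiplication by $\zeta_k(2w)$ this procedure crosses $\re w=1/2$, but only for $\re s>1$. The step to $s=1$, for every $r$, rests on the quadratic large sieve. The secondary term then turns out to come from the finitely many characters at which the product of $L$-functions has a pole.

The paper is organized as follows. Section \ref{review} collects notation and known estimates. In sections \ref{poisson} and \ref{line} we continue $Z(s,w)$, first for $\re s>1$ and then to $s=1$. Proposition \ref{crucial} is the key result. In section \ref{smooth} we prove Theorem \ref{main3}, and in section \ref{densities} we evaluate the constants in \eqref{Rdef}. In section \ref{sharp} we remove the smoothing over $\Q$ and finish the proofs.

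\section{Notation and review of known estimates}\label{review}

The letters $\vep,\delta$ denote small positive numbers and $A$ a large one; they may change from line to line. The Mellin transform of $\Phi$ is $\ti\Phi$. A holomorphic function on a tube domain is \emph{moderate} if it grows at most polynomially over each compact subset of the base. By Bochner's theorem \cite[Theorem 2.5.10]{Ho}, a holomorphic function on a connected tube extends to the convex hull. Moderate functions have moderate extensions (see \cite[section 2.3]{Ce}).

We fix Hecke characters $\psi_1,\dots,\psi_r$ of $k$ of finite order. Let $S$ be a finite set of places containing the infinite places, the dyadic places and those where some $\psi_j$ ramifies, such that the ring $\co_S$ of $S$-integers is principal. Ideals are integral and prime to $S$. Unless otherwise indicated, products over $v$ run over $v\notin S$. We write $q=q_v=\n\gp_v$, and a superscript $S$ removes the Euler factors in $S$.

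Let $\gX\cong k^\times/k^{\times2}$ be the group of Hecke characters $\chi$ with $\chi^2=1$. Let $\gX_v$ be its local analogue and $\gX_S=\prod_{v\in S}\gX_v$. We regard functions on $\gX_S$ as functions on $\gX$. Let $|\chi|$ be the product of the $q_v$ with $v\notin S$ at which $\chi$ ramifies. We put
\[
\cL(s,\chi)=\prod_{j=1}^rL^S(s,\psi_j\chi)=\sum_\gn\frac{\lambda(\gn)\chi(\gn)}{\n\gn^s},\qquad
\gE=\gX\cap\{\psi_1,\dots,\psi_r\}.
\]
This function is entire unless $\chi\in\gE$. If $\chi$ is unramified at $v$, its Euler factor is $\cL_v(s,\chi)=\cL_v^+(s)+\chi(\gp_v)\cL_v^-(s)$, where for $\sigma=\re s>0$
\[
\cL_v^+(s)=1+O(q^{-2\sigma}),\qquad \cL_v^-(s)=\lambda(\gp_v)q^{-s}+O(q^{-3\sigma}).
\]

We use the quadratic large sieve of Heath-Brown \cite{HB}, extended to number fields by Goldmakher and Louvel \cite[Theorem 1.1]{GL}, in the form
\begin{equation}\label{LS}
\sum_{|\chi|\le X}\Bigl|\sum_{\n\gn\le N}b(\gn)\chi(\gn)\Bigr|^2\ll(XN)^\vep(X+N)N\max|b(\gn)|^2.
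\end{equation}
The cited theorem gives the bound $(XN)^\vep(X+N)\sum|b(\gn)|^2$ when $b$ is supported on square free ideals and $\chi$ runs over the Fisher--Friedberg family. Every $\chi\in\gX$ is a member of that family times one of finitely many characters. For general $b$ one separates the square part of $\gn$ and applies Minkowski's inequality.

The next two lemmas are standard; compare \cite[Theorem 2]{HB} and \cite{J2}.

\begin{lem}\label{moment}
Let $\psi\in\{1,\psi_1,\dots,\psi_r\}$ and let $\ell\ge2$ be an integer. If $\sigma=\re s\ge1-1/\ell$ then
\[
\sum_{|\chi|\le X,\ \psi\chi\ne1}|L^S(s,\psi\chi)|^{2\ell}\ll X^{1+\vep}(1+|s|)^A.
\]
\end{lem}
\begin{proof}
We may suppose that $\sigma\le1$, that $|\chi|\asymp X$ and that the image of $\chi$ in $\gX_S$ is fixed. We ignore factors $X^\vep(1+|s|)^A$. By the approximate functional equation \cite[Theorem 5.3]{IK}, a dyadic partition and Mellin inversion, $|L^S(s,\psi\chi)|$ is bounded by an average of expressions $N^{-\sigma}|\sum_{\n\gn\le N}b(\gn)\chi(\gn)|$. Here $N\le X^{1/2}$, and $b$ is bounded and independent of $\chi$. The dual sum is included because $X^{1/2-\sigma}N^{\sigma-1}\le N^{-\sigma}$. Applying \eqref{LS} to the $\ell$-th power gives $N^{-2\ell\sigma}(X+N^\ell)N^\ell\le X+X^{\ell(1-\sigma)}\le2X$.
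\end{proof}

\begin{lem}\label{hybrid}
If $k=\Q$, $\sigma\ge1/2$ and $T\ge1$ then
\[
\sum_{|\chi|\le X}\int_{T\le|t|\le2T}|L^S(\sigma+it,\chi)|^2dt\ll(XT)^{1+\vep}.
\]
\end{lem}
\begin{proof}
By the approximate functional equation we may replace the $L$-function by $\sum_{n\le N}b(n)\chi(n)n^{-1/2-it}$, with $b$ bounded and $N=(XT)^{1/2+\vep}$. Majorize the range of $t$ by a non-negative function whose Fourier transform is supported in $[-1/T,1/T]$. Extend the sum to all symbols $(\frac d\cdot)$ with $|d|\ll X$ and expand the square. Only pairs with $|\log(n_1/n_2)|\ll1/T$ remain. Those with $n_1n_2$ a square contribute $O(XTN^\vep)$. There are $O(N^2/T)$ others, and by the P\'olya--Vinogradov inequality each contributes $O(TN^\vep)$.
\end{proof}

\section{The double Dirichlet series for $\re s>1$}\label{poisson}

The Hilbert symbol makes each $\gX_v$ self-dual. For a function $f$ on $\gX_S$ we put $\hat f(\eta)=(\#\gX_S)^{-1/2}\sum_\chi f(\chi)(\chi,\eta)$, and similarly for $\gX_v$. This transform is an involution. For $v\notin S$, let $[x,y,z]$ be the function on $\gX_v$ equal to $x+\chi(\gp_v)y$ at the two unramified characters and to $z$ at the two ramified ones. The values of the tame symbol show that its transform is $[x,z,y]$.

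\begin{lem}\label{PS}
If $\sum_v(|x_v-1|+|y_v|+|z_v|)<\infty$ then
\[
\sum_{\chi\in\gX}f(\chi)\prod_v[x_v,y_v,z_v](\chi)=\sum_{\chi\in\gX}\hat f(\chi)\prod_v[x_v,z_v,y_v](\chi).
\]
\end{lem}
\begin{proof}
Let $S'\supseteq S$ be finite. The characters unramified outside $S'$ form the group $\co_{S'}^\times/\co_{S'}^{\times2}$, of order $2^{\#S'}$. Since $\co_{S'}$ is principal, this group injects into $\gX_{S'}$, which has order $4^{\#S'}$. By Hilbert reciprocity the image is isotropic, so it is its own annihilator. Apply Poisson summation on $\gX_{S'}$ and let $S'$ increase, using dominated convergence.
\end{proof}

For a function $f$ on $\gX_S$ we define
\[
Z(s,w)=\sum_{\chi\notin\gE}f(\chi)\cL(s,\chi)|\chi|^{-w},\qquad H(s,w)=\zeta_k^S(2w)Z(s,w),
\]
and we put $H^*(s,w)=H(s,w)+\zeta_k^S(2w)\sum_{\chi\in\gE}f(\chi)\cL(s,\chi)$. For $\re s,\re w>1$, Lemma \ref{PS} applied to $[\cL_v^+(s),\cL_v^-(s),q^{-w}]$ gives
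\begin{equation}\label{swap}
H^*(s,w)=\sum_\chi\hat f(\chi)L^S(w,\chi)\prod_{v\text{ ur}}\frac{\cL_v^+(s)+\chi(\gp_v)q^{-w}}{1+\chi(\gp_v)q^{-w}}\prod_{v\text{ rm}}\frac{\cL_v^-(s)}{1-q^{-2w}}.
\end{equation}
The products run over the places where $\chi$ is unramified and ramified, respectively. Since quadratic characters have root number one,
\begin{equation}\label{FE}
L^S(w,\chi)=\gamma_w(\chi)|\chi|^{1/2-w}L^S(1-w,\chi),
\end{equation}
where $\gamma_w$ is a function on $\gX_S$. It is holomorphic and non-zero for $0<\re w<1$, and $\gamma_{1/2}=1$.

By \eqref{FE} and Lemma \ref{moment}, the series \eqref{swap} converges when $\re s>1$, $\re w>0$ and $\re(s+w)>3/2$. There $(w-1)H^*$ is holomorphic and moderate. The term $\chi=1$ gives
\begin{equation}\label{res1}
\res_{w=1}Z(s,w)=\hat f(1)\res_{w=1}\zeta_k^S(w)\prod_v(1-q^{-1})(\cL_v^+(s)+q^{-1}).
\end{equation}
The product converges absolutely for $\re s>1/2$.

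Put $g_w=\gamma_w\hat f$. The other poles will be described by
\[
J(s,w)=\zeta_k^S(2-2w)\sum_{\chi\in\gE}\hat g_w(\chi)\cL(s+w-\tfrac12,\chi)Q_\chi(s,w),
\]
where $Q_\chi(s,w)$ is the product over $v$ of
\[
\cL_v(s+w-\tfrac12,\chi)^{-1}\Bigl(1+\frac{(1-q^{-1})(\cL_v^+(s)-1)+\chi(\gp_v)q^{1/2-w}(1-q^{2w-2})\cL_v^-(s)}{1-q^{-2w}}\Bigr).
\]
This product converges absolutely if $1/6<\re w<1$ and $\re s$ is greater than $1$ or close enough to $1$. Substitution shows that
\begin{equation}\label{half}
Q_\chi(s,\tfrac12)=1,\qquad\hat g_{1/2}=f.
\end{equation}

Let $\ell=\max\{2,\lceil r/2\rceil\}$, or $\ell=2$ under GRH, and let $\kappa=1-2/\ell$. By H\"older's inequality and Lemma \ref{moment}, or by the Lindel\"of bound,
\begin{equation}\label{Lmean}
\sum_{|\chi|\le X,\ \chi\notin\gE}|\cL(\xi,\chi)|\ll X^{1+\vep}(1+|\xi|)^A\qquad(\re\xi>1-1/\ell).
\end{equation}
We define
\begin{gather*}
\Omega=\{(s,w)\mid\re w>\tfrac16,\ \re s>1,\ \re s>1+\kappa(\tfrac12-\re w)\},\\
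\Pi(s,w)=(w-1)(2w-1)(2s+2w-3)^r.
\end{gather*}

\begin{prop}\label{omega}
The function $\Pi H$ is holomorphic and moderate on $\Omega$. The function $H-J$ is holomorphic on the part of $\Omega$ where $\re w<1$.
\end{prop}
\begin{proof}
First suppose $\re(s+w)>3/2$. The first claim follows from \eqref{swap}. For the second, the only possible pole is at $w=1/2$. It cancels by \eqref{half}, because $\zeta_k^S(2w)+\zeta_k^S(2-2w)$ is regular there.

It remains to treat $1/6<\re w<1/2$. For such $w$ and $\re s>1$,
\[
\rho_v=\frac{q^{1/2-w}\cL_v^-(s)}{1-q^{-2w}}-\lambda(\gp_v)q^{1/2-s-w}\ll q^{-1-\delta}.
\]
We introduce two more variables. For a function $g$ on $\gX_S$, put $z_v=\lambda(\gp_v)q^{-\xi}+\rho_v$ and
\begin{equation}\label{G1}
G(\xi,z)=\sum_\chi g(\chi)L^S(z,\chi)\prod_{v\text{ ur}}\frac{\cL_v^+(s)+\chi(\gp_v)q^{-w}}{1+\chi(\gp_v)q^{-w}}\prod_{v\text{ rm}}z_v.
\end{equation}
By Lemma \ref{moment}, $(z-1)G$ is holomorphic and moderate for $\re\xi>1$, $\re z>1/2$. By \eqref{swap} and \eqref{FE}, $G$ becomes $H^*(s,w)$ under the substitution
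\begin{equation}\label{subst}
g=g_w,\qquad\xi=s+w-\tfrac12,\qquad z=1-w.
\end{equation}

If $\re z>1$, we expand $L^S(z,\chi)$ as an Euler product. The local factor in \eqref{G1} is then $[x_v,y_v,z_v]$, where
\[
x_v=\frac1{1-q^{-2z}}\Bigl(1+(\cL_v^+(s)-1)\frac{1-q^{-w-z}}{1-q^{-2w}}\Bigr),\qquad y_v=q^{-z}+O(q^{-2}).
\]
A second application of Lemma \ref{PS} gives
\begin{equation}\label{G2}
G(\xi,z)=\sum_\chi\hat g(\chi)\cL(\xi,\chi)\prod_{v\text{ ur}}\frac{x_v+\chi(\gp_v)z_v}{\cL_v(\xi,\chi)}\prod_{v\text{ rm}}y_v.
\end{equation}
For $\re\xi>1/2$ and $\re z>1$, the two products together are holomorphic and $O(|\chi|^{-1-\delta})$. If $\chi\in\gE$ then the second product is empty, and the first converges for $\re\xi,\re z>1/2$. Under \eqref{subst} the terms with $\chi\in\gE$ add up to $J(s,w)$.

Let $G^\circ$ be $G$ minus these terms. By \eqref{G1}, \eqref{G2} and \eqref{Lmean}, $(z-1)G^\circ$ is holomorphic and moderate on
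\[
\{\re\xi>1,\ \re z>\tfrac12\}\cup\{\re\xi>1-1/\ell,\ \re z>1\}.
\]
Bochner's theorem, applied in the variables $s,w,\xi,z$, extends it to
\[
\re z>\tfrac12,\qquad\re\xi>1-1/\ell,\qquad\re\xi>1-(2\re z-1)/\ell.
\]
The point \eqref{subst} satisfies these inequalities when $(s,w)\in\Omega$. Since $G^\circ$ is linear in $g$, it follows that $H^*-J$ is holomorphic and moderate in the range considered. This proves both claims.
\end{proof}

\section{The continuation to $s=1$}\label{line}

Write $H(s,w)=\sum f(\chi)\cL(s,\chi)D^{-w}$, where the sum is over $\chi\notin\gE$ and ideals $\ga$, and $D=|\chi|\n\ga^2$. We shall cut off $\cL(s,\chi)$ at length $D^\nu$ for some $\nu>1$. The following lemma bounds what is left.

\begin{lem}\label{tail}
Let $j\ge0$, $\sigma=\re s$ and $|\sigma-1|<1/(2r)$. For small $\eta>0$, the series
\[
\sum_{\chi\notin\gE}\sum_\ga D^{-w}\int_{(-\eta)}\cL(s+u,\chi)D^{\nu u}u^{j-1}e^{u^2}du
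\]
converges absolutely, and is $O((1+|s|)^A)$, provided that
\begin{equation}\label{tailrange}
\re w>\nu(1-\sigma)+\max\Bigl\{1-\frac\nu2,\ \frac12-\frac\nu{2r}\Bigr\}.
\end{equation}
\end{lem}
\begin{proof}
Choose $\omega\in C_c^\infty(\frac12,2)$ with $\sum_N\omega(x/N)=1$ for $x\ge1$, where $N$ runs over $1,2,4,\dots$. Let $L_{i,N}(s,\chi)$ be the Dirichlet series of $L^S(s,\psi_i\chi)$ with the weight $\omega(\n\gn/N)$ inserted. For $\chi\notin\gE$ and every $s$,
\[
L_{i,N}(s,\chi)=\frac1{2\pi i}\int_{(1/2)}L^S(z,\psi_i\chi)\ti\omega(z-s)N^{z-s}dz.
\]
Hence $\sum_NL_{i,N}=L^S$ for $\re s>1/2$. Also, by Lemma \ref{moment},
\[
\sum_{|\chi|\le X,\ \chi\notin\gE}|L_{i,N}(s,\chi)|^2\ll X^{1+\vep}N^{1-2\re s}(1+|s|)^A.
\]

Consider a tuple $N_1,\dots,N_r$ with product $N$ and largest entry $N_0\ge N^{1/r}$. We use the last estimate for the longest factor and \eqref{LS} for the product of the others. By the Cauchy--Schwarz inequality, the sum of $\prod_i|L_{i,N_i}(s,\chi)|$ over $|\chi|\le X$, $\chi\notin\gE$, is
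\[
\ll(XN)^\vep(1+|s|)^AX^{1/2}(X+N/N_0)^{1/2}N^{1/2-\re s}.
\]
Replacing $X$ by $X/\n\ga^2$ and summing over $\ga$, we obtain
\begin{equation}\label{box}
\sum_{D\le X}\prod_i|L_{i,N_i}(s,\chi)|\ll(XN)^\vep(1+|s|)^AN^{1-\re s}\bigl(XN^{-1/2}+X^{1/2}N^{-1/(2r)}\bigr).
\end{equation}

Now restrict the series in the lemma to $X/2<D\le X$ and decompose $\cL(s+u,\chi)$ into tuples. Move the line of integration to $\re u=-1$ if $N\le X^\nu$, and to $\re u=-\vep$ otherwise. Apply \eqref{box} at $s+u$. The resulting bounds increase geometrically in $N$ up to $X^\nu$ and decrease geometrically afterwards. Their total is
\[
\ll(1+|s|)^AX^{-\re w+\nu(1-\sigma)+\vep}\bigl(X^{1-\nu/2}+X^{1/2-\nu/(2r)}\bigr).
\]
Summing over dyadic $X$ proves the lemma.
\end{proof}

\begin{prop}\label{crucial}
There is $\theta_r\in[1/6,1/2)$, equal to $1/6$ if $\kappa=0$, such that $\Pi H$ continues to a moderate holomorphic function on the tube over a neighborhood of $\{1\}\times(\theta_r,\infty)$. Moreover, $H(1,w)-J(1,w)$ is holomorphic for $\theta_r<\re w<1$.
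\end{prop}
\begin{proof}
Let $c>0$. For $s$ near $1$ and $\re w$ large, Cauchy's theorem applied to each term of $H$ gives
\begin{equation}\label{cut}
\begin{aligned}
(\Pi H)(s,w)={}&\frac1{2\pi i}\int_{(c)}(\Pi H)(s+u,w-\nu u)e^{u^2}\frac{du}u\\
&-\sum_{\chi\notin\gE}\sum_\ga\frac{f(\chi)}{2\pi iD^w}\int_{(-\eta)}\Pi(s+u,w-\nu u)\cL(s+u,\chi)D^{\nu u}e^{u^2}\frac{du}u.
\end{aligned}
\end{equation}
By Proposition \ref{omega}, the first term is holomorphic and moderate when $(s+c,w-\nu c)\in\Omega$. By Lemma \ref{tail}, so is the second when \eqref{tailrange} holds.

If $\kappa=0$, take $\nu=r+2$ and $c$ arbitrarily small. Then both conditions hold at $s=1$ for any given $\re w>1/6$. If $\kappa>0$, take $1<\nu<1/\kappa$ and $c=1/(4\nu)$. Then both hold at $(1,1/2)$. The conditions are open and convex, and they are preserved when $\re w$ increases. This proves the first claim.

For the second, the only point in question is $w=1/2$. Near $(1,1/2)$ the poles of $H-J$ lie on the lines $w=1/2$ and $s+w=3/2$. Since $\kappa<1$, each of these lines meets $\Omega$ arbitrarily close to $(1,1/2)$, and there $H-J$ is holomorphic. So neither line is a pole.
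\end{proof}

By continuity, \eqref{res1} remains true at $s=1$. Since $\zeta_k^S(2-2w)/\zeta_k^S(2w)$ tends to $-1$ as $w\to1/2$, the proposition and \eqref{half} give the following.

\begin{cor}\label{polar}
As $w\to1/2$,
\[
Z(1,w)=-\sum_{\chi\in\gE}\bigl(f(\chi)+O(|w-\tfrac12|)\bigr)\cL(w+\tfrac12,\chi)+O(|w-\tfrac12|).
\]
\end{cor}

\section{The mean value over a number field}\label{smooth}

In this section we prove Theorem \ref{main3}. Let $\psi_1,\dots,\psi_r$ be the characters of $\operatorname{Gal}(K/k)$, each listed $m$ times. Let $S$ contain the places used to define $\cF$, and put
\[
\Xi_\cF(w)=\sum_{F\in\cF}(h_{KF}R_{KF})^mD_F^{-r/2-w}.
\]
Let $\chi$ be the character of $F$. With finitely many exceptions, $F\not\subseteq K$ and $e_{KF}=e_K$. The signature of $KF$ and the ratios $D_F/|\chi|$ and $|\Delta_{KF}|/|\chi|^{[K:k]}$ depend only on the image of $\chi$ in $\gX_S$. So the class number formula gives
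\begin{equation}\label{cnf}
(h_{KF}R_{KF})^mD_F^{-r/2-w}=\phi(\chi)\phi_1(\chi)^{-w}\cL(1,\chi)|\chi|^{-w},
\end{equation}
where $\phi$ and $\phi_1$ are positive functions on $\gX_S$. Thus, up to a Dirichlet polynomial, $\Xi_\cF(w)$ is $Z(1,w)$ formed with $f=\phi\phi_1^{-w}1_\cF$. As $Z$ is linear in $f$, the results of section \ref{line} apply.

We define $\cM(x)$ to be the sum of the residues of $\Xi_\cF(w)x^{w+r/2}/(w+r/2)$ at $w=1$ and $w=1/2$. By \eqref{res1}, $C>0$. The set $\gE$ consists of the characters of $k\times k$ and of the quadratic extensions of $k$ inside $K$. For each of them $\cL(s,\chi)=\zeta_K^S(s)^m$. So Corollary \ref{polar} gives $\deg P<m$ and part (2).

The sum in part (1) is
\[
\frac1{2\pi i}\int_{(2)}\Xi_\cF(w)\ti\Phi(w+r/2)X^{w+r/2}dw.
\]
We have $1/\zeta_k(s)\ll(1+|s|)^\vep$ for $\re s\ge\Theta_k+\vep$. By Proposition \ref{crucial} we may therefore move the contour to $\re w=\beta+\vep$, which gives the first estimate. Moving it instead to $\re w=\frac12-c/\log(3+|\im w|)$, inside the classical zero-free region for $\zeta_k(2w)$, gives the second.

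Conversely, if the first estimate holds with some $\beta$ for all $\Phi$ and $\vep$, then $\Xi_\cF$ has no poles in $\re w>\beta$ other than $1$ and $1/2$. Hence part (3) follows from the next proposition.

\begin{prop}\label{converse}
Suppose that $r\le3$, $1/6<\re w_0<1/2$ and $\zeta_k(2w_0)=0$. Then $\Xi_\cF$ has a pole at $w_0$ for some family $\cF$.
\end{prop}
\begin{proof}
Put $s_0=w_0+1/2$. We first find $\psi_0\in\gX\setminus\gE$ with $\cL(s_0,\psi_0)\ne0$. By \eqref{Lmean}, $\Pi H$ is holomorphic for $\re s>1/2$, $\re w>1$. The convex hull of this tube and $\Omega$ contains $(s_0,1)$, so \eqref{res1} holds at $s_0$. Its right side is non-zero if $f=1$ and $S$ is large. Thus $Z(s_0,w)$ is not identically zero, and $\psi_0$ exists. We add the ramified places of $\psi_0$ to $S$.

Now replace $\cL(s,\chi)$ by $\cL(s,\chi)L^S(s+\alpha,\psi_0\chi)$, where $\alpha$ is a new variable with $\re\alpha>0$. Add $\psi_0$ to $\gE$ and multiply $\Pi$ by $2s+2\alpha+2w-3$. There are now at most four factors. Each has coefficients bounded by $1$ and satisfies Lemma \ref{moment} with $\ell=2$. So the proofs in sections \ref{poisson} and \ref{line} apply with $\kappa=0$, holomorphically in $\alpha$. Call the resulting functions $H_\alpha$ and $J_\alpha$. As at the end of the proof of Proposition \ref{crucial}, $H_\alpha-J_\alpha$ is holomorphic near $(s,w,\alpha)=(1,w_0,\alpha_0)$, where $\alpha_0=1/2-w_0$.

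The only term of $J_\alpha(1,w_0)$ which can be singular at $\alpha_0$ is
\[
\zeta_k^S(2-2w_0)\,\hat g_{w_0}(\psi_0)\,\cL(s_0,\psi_0)\,\zeta_k^S(s_0+\alpha)\,Q_{\psi_0}(1,w_0).
\]
We enlarge $S$ so that the absolutely convergent product $Q_{\psi_0}$ is non-zero at $\alpha_0$. Since $f\mapsto\hat g_{w_0}$ is bijective, we may then choose $f$ with $\hat g_{w_0}(\psi_0)\ne0$. With these choices the meromorphic function $\alpha\mapsto H_\alpha(1,w_0)$ has a pole at $\alpha_0$. In particular it is non-zero at some real $\alpha\ge2$, which we fix.

Let $H_{\alpha,y}$ be obtained by truncating the Euler product of $L^S(s+\alpha,\psi_0\chi)$ at $q_v\le y$. For $\re s\ge0$ the truncated products are majorized by $\zeta_k(2)$. Hence all the estimates of sections \ref{poisson} and \ref{line} hold uniformly in $y$. By Vitali's theorem, $(\Pi H_{\alpha,y})(1,w)$ tends to $(\Pi H_\alpha)(1,w)$ throughout $\re w>1/6$. So $H_{\alpha,y}(1,w_0)\ne0$ for some $y$, and $H_{\alpha,y}(1,w)/\zeta_k^S(2w)$ has a pole at $w_0$.

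The truncated product depends on only finitely many local components of $\chi$. By \eqref{cnf}, this quotient is therefore, up to an entire function, a finite linear combination of functions $b^w\Xi_\cF(w)$ with $b>0$. One of them has a pole at $w_0$.
\end{proof}

\section{The local densities and the secondary coefficient}\label{densities}

From now on $k=\Q$. In this section $K=\ti k$, $m=1$ and $\psi$ is the character of $\ti k$. We have $\zeta_{F(\sqrt{d_0})}\zeta^2=\zeta_F\zeta_{F^*}\zeta_{\ti k}$. Comparing leading coefficients at $s=0$ gives
\[
h_{F(\sqrt{d_0})}R_{F(\sqrt{d_0})}=h_{\ti k}R_{\ti k}\,h_FR_Fh_{F^*}R_{F^*}
\]
for all but finitely many $F$. This proves Theorem \ref{main2}, and it shows that the sum in \eqref{Rdef} is covered by section \ref{smooth}. Put
\[
\Xi_\pm(w)=\sum_{\pm\Delta_F>0}h_FR_Fh_{F^*}R_{F^*}|\Delta_F|^{-1-w}.
\]
With finitely many exceptions, the term of $F$ is
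\begin{equation}\label{term}
4c_\pm^{-1}|\Delta_{F^*}|^{1/2}|\Delta_F|^{-1/2-w}L(1,\chi)L(1,\psi\chi).
\end{equation}

\begin{prop}\label{values}
The sum of the residues of $\Xi_\pm(w)X^{w+1}/(w+1)$ at $w=1$ and $w=1/2$ is $c_\pm^{-1}MX^2-N_\pm X^{3/2}$.
\end{prop}
\begin{proof}
Here $\gE=\{1,\psi\}$. The character $1$ is admitted for the plus sign, and $\psi$ is admitted when $\pm d_0>0$. By Corollary \ref{polar} and \eqref{term}, their contributions to the residue of $\Xi_\pm$ at $1/2$ are
\[
-4c_+^{-1}\ti\Delta^{1/2}L(1,\psi)\quad\text{and}\quad-4c_\pm^{-1}\ti\Delta^{-1}L(1,\psi),
\]
respectively. Now $\ti\Delta^{1/2}L(1,\psi)$ is $2h_{\ti k}R_{\ti k}$ if $d_0>0$ and $2\pi h_{\ti k}/e_{\ti k}$ if $d_0<0$. Multiplying by $2/3$ gives $-N_\pm$.

Let $\delta(\chi)$ denote the conductor exponent of $\chi\in\gX_p$, and put $x=p^{-1}$. Since $\hat f(1)=2^{-\#S}\sum f$, formula \eqref{res1} shows that the residue of $\Xi_\pm$ at $1$ is $2c_\pm^{-1}\prod_pm_p$, where
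\[
m_p=\frac{1-x}2\sum_{\chi\in\gX_p}p^{(\delta(\psi\chi)-3\delta(\chi))/2}L_p(1,\chi)L_p(1,\psi\chi).
\]
If $p$ is unramified in $\ti k$, the ramified $\chi$ contribute $2x$ to the sum, even for $p=2$. Hence
\[
m_p=(1-x)\Bigl(\frac{1+\psi(p)x^2}{(1-x^2)^2}+x\Bigr).
\]
If $p$ is ramified, we group the $\chi$ into cosets of the subgroup of unramified characters. On two cosets the pair $(\delta(\chi),\delta(\psi\chi))$ is $(0,\ti\delta_p)$ and $(\ti\delta_p,0)$. For odd $p$ there are no others. If $\ti\delta_p=2$ the remaining pairs are $(3,3),(3,3)$, and if $\ti\delta_p=3$ they are $(2,3),(3,2)$. So
\[
m_p=p^{\ti\delta_p/2}(1-x)\Bigl(\frac{1+x^{2\ti\delta_p}}{1-x^2}+y\Bigr),\qquad y=0,\ \tfrac18,\ \tfrac5{32}\ \text{ for }\ \ti\delta_p=1,2,3.
\]
In every case $m_p=p^{\ti\delta_p/2}(1-x^2)^{-1}(1-\psi(p)x^2)^{-1}E_p$. Therefore $\prod_pm_p=M$.
\end{proof}

In the arXiv versions of \cite{KY1,KY2}, the last term of the split factor is $-2p^{-6}$. This seems to be a misprint; compare \cite[Theorem 1.1]{Ta}. Also, the last exponent in the ramified factor contains an additional $-2\lfloor\ti\delta_p/2\rfloor$, which matters only when $2$ ramifies in $\ti k$. This appears to come from the last lemma in section 5 of \cite{KY2}. There, membership in a span modulo $\gp_v^{\ti\delta_v+1}$ is tested by a congruence which is necessary but not sufficient at a dyadic place.

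\section{The removal of the smoothing}\label{sharp}

We return to general $\psi_j$ and $f$, with $k=\Q$. Write
\[
Z(1,w)=\sum b(n)n^{-w},\qquad H(1,w)=\sum c(n)n^{-w}.
\]
Then $b(n),c(n)\ll n^\vep$. With $a$ running over the positive integers prime to $S$,
\begin{equation}\label{conv}
b(n)=\sum_{a^2\mid n}\mu(a)c(n/a^2).
\end{equation}
By \eqref{cnf}, linearity and partial summation, the upper bounds in Theorems \ref{main1} and \ref{main4} follow from the corresponding bounds for $\sum_{n\le X}b(n)$.

\begin{lem}\label{short}
Let $1\le Y\le X$. Then
\[
\sum_{X<n\le X+Y}c(n)=Y\res_{w=1}H(1,w)+O(X^\vep(XY)^{1/4}).
\]
The same holds with $b$ and $Z$ in place of $c$ and $H$. Under GRH, the error for $b$ is $O(X^\vep(Y^{1/2}+X^{1/3}))$.
\end{lem}
\begin{proof}
We first count the pairs $(a,n)$ with $a>Y^{1/2}$ and $X<a^2n\le X+Y$. At most $X^{1/3}$ of them have $a\le X^{1/3}$. The others have $n\le2\min\{X^{1/3},X/Y\}$, and each $n$ admits at most $1+Y(nX)^{-1/2}$ values of $a$. The number of pairs is also $O(YX^\vep)$. So it is
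\begin{equation}\label{pairs}
\ll X^\vep\min\{Y,\ X^{1/3}+Y^{1/2}\}\ll X^\vep(XY)^{1/4}.
\end{equation}

Let $Y\le N\le X$ and write $\cL(1,\chi)=\sum_{l\le N}\lambda(l)\chi(l)/l+t(\chi)$. We claim that, for $1\le X'\le2X$,
\[
\sum_{|\chi|\le X',\ \chi\notin\gE}|t(\chi)|^2\ll X^\vep(1+X'/N).
\]
For dyadic ranges of $l$ up to $X^A$ this follows from \eqref{LS}. The rest is negligible, since $\sum_{l\le L}\lambda(l)\chi(l)\ll|\chi|L^{1-1/r+\vep}$ by the hyperbola method. Our sum runs over pairs $(\chi,a)$ with $X<|\chi|a^2\le X+Y$. By the Cauchy--Schwarz inequality, the contribution of $t(\chi)$ from $a\le Y^{1/2}$ is
\[
\ll X^\vep\sum_{a\le Y^{1/2}}\Bigl(\frac Y{a^2}\Bigr)^{1/2}\Bigl(1+\frac X{a^2N}\Bigr)^{1/2}\ll X^{\vep}(XY/N)^{1/2}.
\]
Larger $a$ are covered by \eqref{pairs}.

In the terms with $l\le N$ we may restore the characters in $\gE$, at a cost of $O(X^\vep(1+YX^{-1/2}))$. The characters with $|\chi|=d$ belong to the fields $\Q(\sqrt{ud})$, where $u$ runs over representatives of $\co_S^\times/\co_S^{\times2}$. For these $f(\chi)=f_u(d)$, where $f_u$ is a linear combination of real characters modulo $Q=4\prod_{p\in S}p$. Let $e$ be the part of $a$ composed of primes dividing $l$, and write $da^2=e^2n$. The coefficient of $\lambda(l)/l$ becomes
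\[
\sum_u\sum_{e\mid l^\infty}\ \sum_{X<e^2n\le X+Y}f_u(n)\Bigl(\frac{un}l\Bigr).
\]
Only $O(X^\vep)$ values of $e$ occur. If $l$ is not a square, this is $O(X^\vep l^{1/2})$ by the P\'olya--Vinogradov inequality. If $l$ is a square, it is $\beta_lY+O(X^\vep(1+YX^{-1/2}))$, where $\beta_l\ll l^\vep$ is independent of $X$ and $Y$. Summing over $l$ gives $C_1Y+O(X^\vep N^{1/2})$ for some constant $C_1$. We choose $N=(XY)^{1/2}$, and the case $Y=X$ identifies $C_1$ as the residue.

Under GRH we have $t(\chi)\ll X^\vep N^{-1/2}$, and the choice $N=Y$ gives the error $O(X^\vep Y^{1/2})$ for $c$. The claims for $b$ follow from \eqref{conv}, on using the result for $c$ when $a\le Y^{1/2}$ and \eqref{pairs} otherwise.
\end{proof}

Let $2\le T\le X$ and $Y=X/T$. Choose a smooth decreasing $\Phi$, equal to $1$ on $[0,1]$ and to $0$ beyond $1+1/T$, with $\Phi^{(j)}\ll T^j$. Then $\ti\Phi(w)\ll|w|^{-1}(1+|w|/T)^{-A}$, and $\ti\Phi(w)=w^{-1}+O(1/T)$ near $w=1/2$. We evaluate $\sum c(n)\Phi(n/X)$ by Mellin inversion and remove the terms with $n>X$ by Lemma \ref{short} and partial summation. The main term of the latter accounts exactly for $\ti\Phi(1)-1$. Thus, for $\theta_r<\sigma<1/2$,
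\begin{equation}\label{unsmooth}
\sum_{n\le X}c(n)=R(X)+\frac1{2\pi i}\int_{(\sigma)}H(1,w)\ti\Phi(w)X^wdw+O(X^{1/2+\vep}T^{-1/4}),
\end{equation}
where $R(X)$ is the sum of the residues of $H(1,w)X^w/w$ at $1$ and $1/2$. The same formula holds for $b$ and $Z$ if also $\sigma>\Theta/2$.

\begin{proof}[Proof of Theorem \ref{main4}, apart from the GRH bound]
The integral in \eqref{unsmooth} is $O(X^\sigma T^A)$. Taking $T$ to be a small power of $X$, we obtain $\sum_{n\le x}c(n)=R(x)+O(x^{1/2-\delta})$ for $x\ge1$.

Suppose that $\sum_{a\le x}\mu(a)\ll x\eta(x)$. By Walfisz \cite{Wa} we may take $\eta(x)=\exp(-c(\log x)^{3/5}(\log\log x)^{-1/5})$. If $\Theta<1$ we may take $\eta(x)=x^{\Theta-1+\vep}$. Put $\eta=\eta(X^{1/3})$, $V=\eta^{-1/4}$ and $a_0=(X/V)^{1/2}$. By \eqref{conv},
\begin{align*}
\sum_{n\le X}b(n)={}&\sum_a\mu(a)R(X/a^2)-\sum_{a>a_0}\mu(a)R(X/a^2)\\
&+O(X^{1/2}V^{-\delta})+\sum_{n\le V}c(n)\sum_{a_0<a\le\sqrt{X/n}}\mu(a).
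\end{align*}
The series $\sum\mu(a)(\log a)^j/a$ converge to the values given by the derivatives of $1/\zeta^S$ at $1$. So the first term is the sum of the residues of $Z(1,w)X^w/w$ at $1$ and $1/2$. By partial summation, the second and fourth terms are $O(X^{1/2}V\eta^{1/2})$. The total error is $O(X^{1/2}\eta^{\delta})$ for some $\delta>0$, as required.
\end{proof}

Together with Proposition \ref{values}, this proves Theorem \ref{main1}(1). The remaining assertions require the size of $H$ on vertical lines.

\begin{lem}\label{vertical}
Suppose that $r=2$ and $\psi_1,\psi_2\in\gX$, or that GRH holds. For $T\ge1$, the mean of $|H(1,\sigma+it)|$ over $T\le|t|\le2T$ is $O(T^{1/2-\sigma+\vep})$ if $1/6<\sigma<1/2$. The mean of its square is $O(T^\vep)$ if $\sigma>1/2$.
\end{lem}
\begin{proof}
We use \eqref{cut} with $c$ small. After division by $\Pi(1,\sigma+it)$ the second term is $O(1)$. In the first, the range $|\im u|>T^\vep$ is negligible. So it suffices to prove the bounds for $H(s,w)$, where $\re s=1+c$, $|\im s|\le T^\vep$ and $\re w=\sigma-\nu c$. By the convexity bound for $\zeta(2w)$, we may replace $H$ by $H^*$.

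If $\re w>1/2$ then \eqref{swap} gives $H^*\ll\sum|\chi|^{-1-\delta}|L^S(w,\chi)|$, and we apply Lemma \ref{hybrid}.

If $\re w<1/2$ then $g_w\ll T^{1/2-\re w}$. It is therefore enough to show that, for fixed $g$, the mean of $|G(\xi,z)|$ at the point \eqref{subst} is $O(T^\vep)$. At this point $\re(\xi+z)=3/2+c$. Apply Cauchy's formula at $\tau=0$ to
\[
(z-\tau-1)(\xi+\tau-1)^rG(\xi+\tau,z-\tau)e^{\tau^2}
\]
in the strip $\frac12+\frac c2\le\re(\xi+\tau)\le1+\frac c2$. Only $|\im\tau|\le T^\vep$ matters. On the two edges, \eqref{G2} and \eqref{G1} bound $G$ by
\[
\sum_\chi|\chi|^{-1-\delta}|\cL(\xi+\tau,\chi)|\quad\text{and}\quad\sum_\chi|\chi|^{-1-\delta}|L^S(z-\tau,\chi)|,
\]
respectively. The $L$-functions here are evaluated on the line with real part $\frac12+\frac c2$. So both sums have mean $O(T^\vep)$ by Lemma \ref{hybrid}. Under GRH the Lindel\"of bound replaces that lemma.
\end{proof}

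\begin{proof}[Proof of Theorem \ref{main1}{\upshape(2)} and of the GRH bound in Theorem \ref{main4}]
By part (1) we may assume $\Theta<1$. Use \eqref{unsmooth} for $b$ and $Z$ with $\sigma=\Theta/2+\vep$. By Lemma \ref{vertical}, the error is
\[
\ll X^\vep\bigl(X^{\Theta/2}T^{(1-\Theta)/2}+X^{1/2}T^{-1/4}\bigr).
\]
The choice $T=X^{(2-2\Theta)/(3-2\Theta)}$ gives the exponent $(2-\Theta)/(6-4\Theta)$. Under GRH, Lemma \ref{short} replaces the second term by $(X/T)^{1/2}+X^{1/3}$, and we take $T=X^{1/3}$.
\end{proof}

The idea of obtaining an omega result from incompatible mean values, which we use next, goes back to \cite{BRS}.

\begin{proof}[Proof of Theorem \ref{main1}{\upshape(3)}]
Suppose the assertion is false. Then there is $\sigma_1\in(1/6,1/4)$ such that, in $\re w\ge\sigma_1$, the function $\Xi=\Xi_\pm$ has at most simple poles at $1$ and $1/2$ and is $O(|w|)$ away from them. For large $T$ put
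\[
U(w)=\Xi(w)\frac{(w-1)(2w-1)}{(w+1)^2}e^{(w/T)^2},\qquad
\|U\|_{\sigma,p}=\Bigl(\frac1T\int_\R|U(\sigma+it)|^pdt\Bigr)^{1/p}.
\]
By Lemma \ref{vertical}, $\|U\|_{\sigma_2,2}\ll T^\vep$ for each $\sigma_2>1/2$.

Next consider the line $\re w=\sigma_1$. By the classical density theorem \cite[Chapter IX]{Ti}, there is $p\in(0,1)$ such that $\zeta$ has $O(T^{1-p})$ zeros with real part at least $3/4-\sigma_1$ and height $O(T)$. Suppose that $|t|\asymp T$ and that $2t$ is at distance at least $\log^2T$ from their ordinates. The argument of \cite[section 14.2]{Ti} then gives $1/\zeta(1-2\sigma_1-2it)\ll T^\vep$. So $|\zeta(2\sigma_1+2it)|\gg T^{1/2-2\sigma_1-\vep}$ by the functional equation. By Lemma \ref{vertical}, the integral of $|\Xi|$ over these $t$ is $O(T^{1+\sigma_1+\vep})$. The other $t$ have measure $O(T^{1-p+\vep})$, and there $\Xi\ll T$. Summing over dyadic ranges gives $\|U\|_{\sigma_1,p}\ll T^{\sigma_1+\vep}$.

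Define $\vartheta\in(0,1)$ by $\vartheta/p+(1-\vartheta)/2=1$, and let $\sigma=\vartheta\sigma_1+(1-\vartheta)\sigma_2$. By Gabriel's convexity theorem \cite{Ga},
\begin{equation}\label{upper}
\|U\|_{\sigma,1}\le\|U\|_{\sigma_1,p}^\vartheta\|U\|_{\sigma_2,2}^{1-\vartheta}\ll T^{\vartheta\sigma_1+\vep}.
\end{equation}

For a lower bound, take a non-zero $\Phi\ge0$ in $C_c^\infty(1,2)$ and put $\Psi(x)=\Phi(x)e^{2\pi iTx}$. Write $\Xi(w)=\sum\omega(n)n^{-w}$. Then
\[
\sum\omega(n)\Psi(n/T)=\sum\omega(n)\Phi(n/T)\gg T.
\]
The second derivative test gives $\ti\Psi(w)\ll T^{-1/2}$ when $|\im w|\asymp T$. Elsewhere, and in particular at the poles of $\Xi$, integration by parts gives $\ti\Psi(w)\ll(T+|w|)^{-A}$. Mellin inversion on the line $\re w=\sigma$ therefore yields $\|U\|_{\sigma,1}\gg T^{1/2-\sigma}$.

We compare this with \eqref{upper} and let $\sigma_2$ tend to $1/2$. The result is $\vartheta(1/2-\sigma_1)\le\vartheta\sigma_1$, which contradicts $\sigma_1<1/4$.
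\end{proof}

\end{document}
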